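\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Symmetric CMC-1 surfaces and a first integral]
{Symmetric Constant Mean Curvature 1 Surfaces in Hyperbolic Space
and a First Integral along Planar Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rossman, Umehara and Yamada
that a symmetric minimal surface of finite total curvature in Euclidean
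$3$-space, with non-degenerate period problem, deforms into complete
CMC-1 surfaces in hyperbolic $3$-space. The proof uses a linear system,
one component of whose solutions is constant along each planar
geodesic. These constants are the periods in both geometries.

We also correct the irreducibility assertion of the theorem, which fails
as originally stated, and we isolate the form of non-degeneracy on which
the original proof and ours both depend.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces of constant mean curvature $1$ (CMC-1 surfaces) in hyperbolic
$3$-space $H^3$ have a holomorphic representation due to Bryant
\cite{B}, with which Umehara and Yamada \cite{UY2} perturbed certain
minimal surfaces of $\R^3$ into $H^3$. The main obstacle to such a
perturbation is that the monodromy of a CMC-1 surface need not be
commutative. Rossman, Umehara and Yamada \cite[\S5]{RUY} overcame it for
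surfaces generated by reflections. They showed that a complete symmetric
minimal surface of finite total curvature with non-degenerate period
problem yields a one-parameter family of CMC-1 surfaces with the same
reflectional symmetry. Their proof attaches a matrix in $SL(2,\C)$ to
each reflection, normalizes these matrices in three steps, and recovers
the Euclidean periods by differentiating their entries. An informal
account is given in \cite{R}, and a different approach to the monodromy
problem, with different conclusions, in \cite{Pi}.

In this paper we prove the theorem (Theorem~\ref{thm:main}) without
these matrices. In outline, the construction is as follows. Let $\theta$
be the differential of a minimal immersion $f_0$, and $\eta$ that of its
conjugate surface. For real $c$, consider the linear system
\begin{equation}\label{eq:sys}
   dt=c^2\,\theta\cdot y,\qquad dy=t\,\theta+c\,\eta\times y
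\end{equation}
for a map $(t,y)$ into $\R\times\R^3$. For $c=0$ it is solved by
$(1,f_0)$. For $c\ne0$, a suitably normalized solution gives a CMC-1
surface $(t,cy)$ in the hyperboloid model of $H^3$. Along a planar
geodesic whose plane has normal $\nu$, the form $\theta$ is perpendicular
to $\nu$ and $\eta$ is parallel to $\nu$. Hence
\emph{$y\cdot\nu$ is constant along the geodesic, for every $c$.}
A solution on a fundamental disk extends by reflection as soon as these
constants vanish. They are continuous in $c$, and at $c=0$ they are the
Euclidean periods. Non-degeneracy therefore lets us make them vanish.

The surfaces obtained are those of \cite{RUY}. The idea of prescribing
the hyperbolic Gauss map and the final perturbation argument are also
taken from there. The system \eqref{eq:sys} is Bryant's representation in
vector form; that CMC-1 surfaces are parallel sections of a flat
connection is known from \cite{HMN} and \cite{Pe}. The behaviour of
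$\theta$ and $\eta$ along a planar geodesic is the basis of the conjugate
surface method (see \cite{K}). What we add is the use of $y\cdot\nu$ as
the period, which replaces the calculus of reflection matrices.

Our statement differs from that of \cite{RUY} at two points.

First, irreducibility is asserted there whenever the fundamental disk is
bounded by three planes. This is false, as we show in
Section~\ref{sub:counter}. We prove irreducibility whenever $f_0$ has two
linearly independent flux vectors. This applies to the $n$-oids,
Platonoids, prismoids and embedded surfaces treated in \cite{RUY}.

Second, the period map is required in \cite{RUY} to be open, and it is
inferred that its small perturbations have zeros. We take this last
property as the definition of non-degeneracy. It follows from openness
if there is at most one period, or if the period map has discrete fibres,
in particular if it is real analytic. It does not follow for arbitrary
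continuous open maps (see the Appendix). An open period map lacking the
property is covered neither by the proof in \cite{RUY} nor by ours, and
we make no claim in that case.

\section{Preliminaries}

For $x\in\R^3$ we write
\[
  \hat x=\begin{pmatrix}x_3&x_1+ix_2\\x_1-ix_2&-x_3\end{pmatrix},
\]
so that
\begin{equation}\label{eq:prod}
  \hat u\,\hat v=(u\cdot v)\id-i\,\widehat{u\times v}.
\end{equation}
Minkowski $4$-space is the space of Hermitian matrices $x_0\id+\hat x$
with the quadratic form $-\det$, and $H^3=\{aa^*\,;\,a\in SL(2,\C)\}$.
The group $O(3)$ acts isometrically on $H^3$ through the component $x$.
We put $\|a\|^2=\tr aa^*$.

Let $M$ be a Riemann surface, and $\theta$ an $\R^3$-valued $1$-form on
$M$ which is locally the differential of a non-planar conformal minimal
immersion, with unit normal $N$. The conjugate form is
$\eta=\theta\times N$, and $\theta+i\eta$ is holomorphic. In terms of the
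Weierstrass data $(G,\omega)$,
\[
  \alpha:=\tfrac12(\hat\theta+i\hat\eta)
     =\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\omega .
\]
Thus $\alpha$ is holomorphic and nilpotent, and $\|\alpha\|^2=|\theta|^2$
is the metric of the minimal surface. The Hopf differential is
$Q=\omega\,dG$. If $|\theta|^2$ is complete and of finite total
curvature, then $M$ is a compact Riemann surface with finitely many
points (the ends) removed, and $G$ and $\omega$ are meromorphic at the
ends. This is the theorem of Huber and Osserman \cite[\S9]{O}, whose proof
does not require $\theta$ to be exact.

The two lemmas of this section are known (see \cite{B}, \cite{UY1},
\cite{UY3}, \cite{Y}). We include their short proofs.

\begin{lemma}\label{lem:bryant}
On a simply connected domain, \eqref{eq:sys} has a unique solution with
any prescribed value at one point. If $c\ne0$ and $f=t\id+c\hat y$ lies
in $H^3$ at one point, then $f$ is a conformal CMC-1 immersion into $H^3$
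with hyperbolic Gauss map $G$, and
\[
   f=FF^*,\qquad dF=c\,\alpha F,\qquad ds^2=c^2\|F^{-1}\alpha F\|^2
\]
for a holomorphic map $F$ into $SL(2,\C)$.
\end{lemma}

\begin{proof}
For $c=0$, $t$ is constant and $y=t\int\theta$. For $c\neq0$,
\eqref{eq:prod} shows that \eqref{eq:sys} is equivalent to
\[
   df=c\,(\alpha f+f\alpha^*).
\]
The solutions of this equation are the maps $FAF^*$, where $F$ is an
$SL(2,\C)$-valued solution of the holomorphic equation $dF=c\,\alpha F$
and $A$ is a constant Hermitian matrix. If $f$ lies in $H^3$ at one
point, we can absorb $A$ into $F$. The form $\beta=cF^{-1}\alpha F$ is
nilpotent and $df=F(\beta+\beta^*)F^*$. So the induced metric is
$-\det(\beta+\beta^*)=\|\beta\|^2$, which is conformal and positive.

Writing $\alpha=a\,dz$, we get $f_{z\bar z}=c^2afa^*$. This matrix has
rank one, with range spanned by ${}^t(G,1)$. It is a positive multiple of
$\frac12\Delta f=f+\vec H$, where $\vec H$ is the mean curvature vector.
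Hence $f+\vec H$ is light-like, that is, $|\vec H|=1$. The ideal point it
represents, which is by definition the hyperbolic Gauss map, is $G$.
\end{proof}

\begin{lemma}\label{lem:ends}
Suppose that $|\theta|^2$ is complete and of finite total curvature, and
that the immersion $f$ of Lemma~\ref{lem:bryant} is single-valued on $M$.
Then $f$ is complete. If the poles of $Q$ have order at most $2$, then
$f$ has finite total curvature.
\end{lemma}

\begin{proof}
Along a path of finite $ds^2$-length, $f$ is bounded in $H^3$, and so is
$\|F\|^2=\|F^{-1}\|^2=\tr f$. Since $|c|\,\|\alpha\|\le\|F\|^2\,\|\beta\|$,
the path has finite length for $|\theta|^2$, and cannot be divergent.

At an end $z=0$, write $\omega=w\,dz$ and $Q=q\,dz^2$. The rows of $F$
satisfy $F_2'=cw(F_1-GF_2)$ and $F_1'=GF_2'$, whence
\[
   F_2''-\frac{w'}{w}F_2'+cqF_2=0,\qquad F_1=GF_2+\frac{F_2'}{cw}.
\]
If $q=O(z^{-2})$, the singularity is regular, so $F$ grows at most like a
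power of $1/|z|$ on a slit disk. Then $ds^2=e^{2u}|dz|^2$ with
$u\le C\log(1/|z|)$ near $0$. The function $u=\log\|\beta/dz\|$ is
subharmonic. Its mean $m(\tau)$ over the circle $|z|=e^{-\tau}$ is
therefore convex and at most $C\tau$, so $m'\le C$. The total absolute
curvature of the end is $2\pi\int m''\,d\tau$, which is finite.
\end{proof}

\section{Reducibility}

If $f=FF^*$ is single-valued on $M$, continuation along a loop $l$ based
at $z_0$ changes $F$ into $F\rho(l)$. The immersion is
\emph{reducible} if all the matrices $\rho(l)$ commute, and
\emph{irreducible} otherwise (cf.\ \cite{UY1}, \cite[\S3]{RUY}). Let
$\Phi(l)$ be the final value of the solution of $d\Phi=c\,\alpha\Phi$
along $l$ that starts at $\id$. Then $\rho(l)=F(z_0)^{-1}\Phi(l)F(z_0)$,
so we may test commutativity on $\Phi$. The \emph{flux} of a minimal
immersion along $l$ is the vector $\oint_l\eta$.

\begin{lemma}\label{lem:flux}
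Let $\alpha_0$ belong to a minimal immersion of $M$ whose fluxes
$v_1,v_2$ along loops $l_1,l_2$ based at $z_0$ are linearly independent.
Let $\Phi_c$ be defined by forms $\alpha^{(c)}$ which tend to $\alpha_0$
uniformly along these loops as $c\to0$. Then $\Phi_c(l_1)$ and
$\Phi_c(l_2)$ do not commute for small $c\ne0$.
\end{lemma}

\begin{proof}
As in \cite{UY2} and \cite[\S4]{RUY}, we expand to first order:
\[
  \Phi_c(l_k)=\id+c\oint_{l_k}\alpha_0+o(c)
             =\id+\tfrac{ic}2\,\hat v_k+o(c).
\]
By \eqref{eq:prod},
$c^{-2}[\Phi_c(l_1),\Phi_c(l_2)]\to\frac i2\,\widehat{v_1\times v_2}\ne0$.
\end{proof}

\section{A first integral along planar geodesics}\label{sec:int}

Let a finite group $\Gamma$ act on $M$, with a fundamental domain $D$
which is a closed disk with finitely many boundary points (ends) removed.
Suppose that the sides $S_1,\dots,S_n$ of $D$ are fixed pointwise by
anti-conformal involutions $\mu_1,\dots,\mu_n$ generating $\Gamma$. Let
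$\gamma\mapsto R_\gamma$ be a homomorphism into $O(3)$ which sends
$\mu_j$ to the reflection $R_j$ with unit normal $\nu_j$. In this section
we assume that $\gamma^*\theta=R_\gamma\theta$ for all $\gamma\in\Gamma$.
Since $\mu_j$ is anti-conformal,
\begin{equation}\label{eq:sym}
   \mu_j^*\theta=R_j\theta,\qquad \mu_j^*\eta=-R_j\eta .
\end{equation}

\begin{lemma}\label{lem:integral}
For every solution of \eqref{eq:sys}, the function $y\cdot\nu_j$ is
constant on $S_j$.
\end{lemma}

\begin{proof}
On $S_j$ the map $\mu_j$ is the identity. So \eqref{eq:sym} says that,
along $S_j$, the form $\theta$ is perpendicular to $\nu_j$ and $\eta$ is
parallel to $\nu_j$. Hence
$d(y\cdot\nu_j)=t\,\theta\cdot\nu_j+c\,(\eta\times y)\cdot\nu_j=0$ there.
\end{proof}

\begin{proposition}\label{prop:extend}
A solution of \eqref{eq:sys} on $D$ extends to a solution on $M$ with
\begin{equation}\label{eq:equiv}
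   t\circ\gamma=t,\qquad y\circ\gamma=R_\gamma y\qquad(\gamma\in\Gamma)
\end{equation}
if and only if $y\cdot\nu_j=0$ on $S_j$ for all $j$.
\end{proposition}

\begin{proof}
The condition says that $R_jy=y$ on $S_j$, so it is necessary. Conversely,
the stabilizer of a point of $D$ is generated by the reflections in the
sides through that point. So, under the condition, \eqref{eq:equiv}
defines a continuous extension to $M$. By \eqref{eq:sym} and the identity
$R_j(u\times v)=-R_ju\times R_jv$, the substitution
$(t,y)\mapsto(t,R_jy)\circ\mu_j$ preserves \eqref{eq:sys}. Hence the
extension solves \eqref{eq:sys} on each tile $\gamma D$. Near any point,
it agrees on all adjoining tiles with the local solution that has the
same value at that point. It is therefore a solution on $M$.
\end{proof}

\section{CMC-1 surfaces of finite total curvature}

We first recall the setting of \cite[\S5]{RUY} in the present notation.

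\begin{definition}\label{def:sym}
A complete non-planar minimal immersion $f_0\colon M\to\R^3$ of finite
total curvature is \emph{symmetric} if it is generated by reflections
from a disk $D$ bounded by planar geodesics. That is, there are $\Gamma$,
$D$ and $R_\gamma$ as in Section~\ref{sec:int} with
$f_0\circ\gamma=R_\gamma f_0$, the origin being a fixed point of the
finite group of symmetries.
\end{definition}

Let $V$ be the span of the normals, and put $s=\dim V$ and $d=n-s$. Number
the sides so that $\nu_1,\dots,\nu_s$ is a basis of $V$. Fix $z_0\in D$.
After a translation perpendicular to $V$, we have $f_0(z_0)\in V$.

A \emph{deformation} of the disk is a continuous family of complete
minimal immersions $\varphi_\lambda\colon D\to\R^3$ of finite total
curvature, for $\lambda$ near $0$ in $\R^d$. We require that
$\varphi_0=f_0|_D$, that the angles at the corners stay fixed, and that
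each $S_j$ remain a planar geodesic in a plane perpendicular to $\nu_j$.
As in \cite{RUY}, continuity refers to the Weierstrass data, up to the
ends. All that we use of it is that $d\varphi_\lambda$ is jointly
continuous in $\lambda$ and the point of $D$, and that the Hopf
differential $Q_\lambda$ has at most double poles if $Q_0$ has.

Translate $\varphi_\lambda$ so that the planes of $S_1,\dots,S_s$ contain
the origin. The \emph{period map} is
\[
   \Lambda(\lambda)=
   \bigl(\varphi_\lambda\cdot\nu_j\big|_{S_j}\bigr)_{j=s+1,\dots,n}
   \in\R^d,\qquad \Lambda(0)=0 .
\]

\begin{definition}\label{def:nondeg}
The period problem is \emph{non-degenerate} if, for some deformation,
$0$ is a \emph{stable zero} of $\Lambda$. This means that for every small
$r>0$, each continuous map $\{|\lambda|\le r\}\to\R^d$ which is
sufficiently close to $\Lambda$ in the uniform norm has a zero. There is
no condition when $d=0$.
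\end{definition}

\begin{remark}
In \cite{RUY} the surface is also assumed to be almost embedded. This
serves to place the sides in $s=2$ or $3$ planes in general position, so
that the periods can be defined as distances between parallel planes.
Those distances are the components of $\Lambda$. We need neither almost
embeddedness nor general position.
\end{remark}

Extend $\theta_\lambda=d\varphi_\lambda$ to all tiles by
$\gamma^*\theta_\lambda=R_\gamma\theta_\lambda$. By the Schwarz reflection
principle, the tiles, with the conformal structures so induced, form a
Riemann surface $M_\lambda$ with the same underlying surface as $M$. On
it, $\theta_\lambda$ satisfies the assumptions of Section~\ref{sec:int},
and $|\theta_\lambda|^2$ is complete and of finite total curvature. We
write $G_\lambda$ and $\alpha_\lambda$ for the associated data.

For $p\in V$, let $(t,y)$ be the solution of \eqref{eq:sys} on $D$, with
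$\theta=\theta_\lambda$, whose value at $z_0$ is $(1,p)$. By
Lemma~\ref{lem:integral} we may define
\[
   h_j(c,\lambda,p)=y\cdot\nu_j\big|_{S_j}\qquad(j=1,\dots,n).
\]

\begin{proposition}\label{prop:period}
For $(c,\lambda)$ near $(0,0)$ there is a unique $p=p(c,\lambda)\in V$
with $h_1=\dots=h_s=0$, and it is continuous in $(c,\lambda)$. The map
\[
  \Lambda_c(\lambda)=
  \bigl(h_j(c,\lambda,p(c,\lambda))\bigr)_{j=s+1,\dots,n}
\]
is continuous in $(c,\lambda)$, and $\Lambda_0=\Lambda$.
\end{proposition}

\begin{proof}
We obtain $h_j$ by solving a linear ordinary differential equation along
a fixed path from $z_0$ to $S_j$. So $h_j$ is affine in $p$, with
coefficients continuous in $(c,\lambda)$. For $c=0$ we have
$y=\varphi_\lambda-\varphi_\lambda(z_0)+p$. The linear part of
$(h_1,\dots,h_s)$ is then the isomorphism
$p\mapsto(p\cdot\nu_j)_{j\le s}$, and it stays invertible nearby. Finally,
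for $c=0$ the choice $p=p(0,\lambda)$ is just the translation used to
define $\Lambda$.
\end{proof}

We can now prove the theorem of \cite{RUY}, in the form announced in the
Introduction.

\begin{theorem}\label{thm:main}
Let $f_0\colon M\to\R^3$ be a complete symmetric minimal immersion of
finite total curvature with non-degenerate period problem. Then for every
sufficiently small $c\ne0$ there are a parameter $\lambda_c$ and a
conformal CMC-1 immersion $f_c\colon M_{\lambda_c}\to H^3$, with
hyperbolic Gauss map $G_{\lambda_c}$, such that
$f_c\circ\gamma=R_\gamma f_c$ for all $\gamma\in\Gamma$. As $c\to0$, we
have $\lambda_c\to0$, and $f_c$ dilated by $1/c$ converges to $f_0$ on
compact sets. In addition:
\begin{enumerate}
\item $f_c$ is complete. It has finite total curvature if the poles of
      the Hopf differential of $f_0$ have order at most $2$.
\item If $s=3$, then $f_c$ is the only $\Gamma$-equivariant map into
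      $H^3$ given by \eqref{eq:sys} for these $c$ and $\lambda_c$.
\item If $f_0$ has two linearly independent flux vectors, then $f_c$ is
      irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:period}, $\Lambda_c\to\Lambda$ uniformly on a
closed ball about $0$. Since $0$ is a stable zero, $\Lambda_c$ has a zero
for all small $c$, and a zero $\lambda_c$ of least norm tends to $0$ with
$c$. Take $p=p(c,\lambda_c)$. Then all the $h_j$ vanish, so by
Proposition~\ref{prop:extend} the solution $(t,y)$ extends equivariantly
to $M_{\lambda_c}$. As $c\to0$, $p$ tends to $f_0(z_0)$, and hence
$(t,y)\to(1,f_0)$ on compact sets. For small $c\neq0$, the map
\[
    f_c=\frac{t\id+c\,\hat y}{\sqrt{1-c^2|p|^2}}
\]
lies in $H^3$ at $z_0$. By Lemma~\ref{lem:bryant} it is the required
immersion.

Assertion (1) is Lemma~\ref{lem:ends}. For (2), multiply a second such
solution by a constant so that $t(z_0)=1$. Then $y(z_0)\in\R^3=V$, and all
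the $h_j$ vanish by Proposition~\ref{prop:extend}. So $y(z_0)=p$ by
Proposition~\ref{prop:period}. For (3), choose the two loops to consist
of finitely many smooth arcs, each inside a tile, and apply
Lemma~\ref{lem:flux} with $\alpha^{(c)}=\alpha_{\lambda_c}$.
\end{proof}

We conclude with examples concerning irreducibility.

\subsection{Surfaces with independent fluxes}

The flux around a catenoid end is a non-zero vector along its axis. So
(3) applies to every surface having two catenoid ends with non-parallel
axes. This includes the Jorge--Meeks $n$-oids ($n\ge3$) of genus $0$ and
$1$, the Platonoids and the prismoids considered in \cite[\S5]{RUY}.

It also applies to every embedded surface other than the catenoid, such
as the four-ended surfaces of Wohlgemuth considered there. Indeed, a
complete non-planar embedded minimal surface of finite total curvature
has a catenoid end. By a theorem of P\'erez and Ros \cite{PR}, if all of
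its fluxes are parallel to the axis of that end, it is a catenoid.

\subsection{A reducible example with three planes}\label{sub:counter}

The example is an annulus with two Enneper-type ends (cf.\ \cite{K}). For
small $\varepsilon>0$, take $M=\C\setminus\{0\}$ and
\[
  G=z\,\frac{1+\varepsilon z^2}{1+\varepsilon z^{-2}},\qquad
  \omega=(1+\varepsilon z^{-2})^2\,\frac{dz}{z^2}.
\]
With $\psi(z)=z+\frac23\varepsilon z^3+\frac15\varepsilon^2z^5$, the
minimal surface $f_0=(x_1,x_2,x_3)$ is
\begin{align*}
  x_1+ix_2&=-\psi(z)-\psi(1/\bar z),\\
  x_3&=2(1+\varepsilon^2)\log|z|+\varepsilon\Re(z^2-z^{-2}).
\end{align*}
Its line element is
$(|1+\varepsilon z^2|^2+|z|^{-2}|1+\varepsilon z^{-2}|^2)\,|dz|$, so it is
a complete immersion, and its total curvature is finite. The involutions
$z\mapsto-\bar z$, $\bar z$, $1/\bar z$ induce the reflections in the
three coordinate planes. Thus $f_0$ is symmetric with respect to
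$D=\{|z|\ge1,\ 0\le\arg z\le\pi/2\}$, with $n=s=3$ and $d=0$.

We check the two further conditions imposed in \cite{RUY}. First, no
non-straight planar geodesic meets the interior of $D$. In the coordinate
$\zeta=\log z$ we have
$Q=(1+5\varepsilon^2+6\varepsilon\cosh2\zeta)\,d\zeta^2$. Such a geodesic
would be the axis of a reflection of the $\zeta$-plane carrying $Q$ to
$\overline Q$, and the only such axes are $\Re\zeta=0$ and
$\Im\zeta\in\frac\pi2\Z$.

Second, $f_0$ is almost embedded, which means that its self-intersection
set lies in disjoint open disks about the ends. It suffices to show that
this set misses the unit circle. There $x_3=0$ and $x_1+ix_2=-2\psi$, which
is injective and of modulus less than $4$. Suppose that $|z|>1$ and
$x_3(z)=0$. Then $u=2\log|z|$ satisfies
\[
    0<u\le2\varepsilon\sinh u\le|\varepsilon z^2| .
\]
So $u$, and with it $|\varepsilon z^2|$, tends uniformly to infinity as
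$\varepsilon\to0$. For small $\varepsilon$ this gives $|\psi(z)|>6$, while
$|\psi(1/\bar z)|<2$. Hence $|x_1+ix_2|>4$ at $z$. The case $|z|<1$
follows by symmetry.

All hypotheses of \cite{RUY} therefore hold, with three planes. But
$\pi_1(M)=\Z$, so every CMC-1 immersion of $M$ is reducible. The argument
in \cite{RUY} compares matrices attached to reflections rather than to
elements of $\pi_1(M)$. Assertion (2) of Theorem~\ref{thm:main} is the
counterpart of that argument.

\section{Appendix}

Here we compare Definition~\ref{def:nondeg} with the openness condition
of \cite{RUY}.

\begin{lemma}
Let $\Lambda$ be a continuous open map from a ball about $0$ in $\R^d$ to
$\R^d$, with $\Lambda(0)=0$. Then $0$ is a stable zero if $d\le1$, if the
fibres of $\Lambda$ are discrete, or if $\Lambda$ is real analytic.
\end{lemma}

\begin{proof}
For $d=1$, an open map has no local extremum. It is therefore strictly
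monotone, and the intermediate value theorem applies. A discrete open map
between domains of $\R^d$ has non-zero local degree at every point
(the theorem of \v Cernavski\u\i{} and V\"ais\"al\"a; see
\cite[I.4]{Ri}), and an isolated zero of non-zero degree is stable.
Finally, a real analytic map restricted to a smaller ball is definable in
an o-minimal structure, and a definable continuous open map from a domain
of $\R^d$ to $\R^d$ has finite fibres \cite[Theorem~3.1]{DP}.
\end{proof}

Openness is not necessary for stability, since any isolated zero of
non-zero degree is stable. Nor is it sufficient in general. Define
$\Lambda\colon\R^2\to\C$ by
\[
   \Lambda(u,v)=|u|\,e^{iv/|u|}\quad(u\ne0),\qquad \Lambda(0,v)=0 .
\]
This map is continuous, and is a local diffeomorphism where $u\ne0$. It
sends the open square of side $2r$ centred at $(0,v)$ onto a set
containing the open disk of radius $r/\pi$ about $0$. Hence it is open.
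Yet replacing $|u|$ by $\max(|u|,\delta)$ gives a continuous map without
zeros that differs from $\Lambda$ by at most $2\delta$.

\end{document}
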